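\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{proposition}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\VC}{\textsc{Vector Choice}}

\title{Caching with Two Page Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{general caching}, pages have sizes and fetching costs, and a request sequence must be served at minimum cost. The offline problem is solvable in polynomial time when all pages have the same size. Folwarczn\'y and Sgall showed in 2015 that it is NP-hard with page sizes $\{1,2,3\}$. They asked whether sizes $\{1,2\}$ are already hard, and whether that case is tractable at least in the \emph{fault model} (unit costs) or the \emph{bit model} (cost equal to size).

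We show that sizes $\{1,2\}$ are strongly NP-hard in both models. The same holds for any two distinct sizes with any fixed positive costs, which completes the classification of the problem by page types. The reduction stores counters in sequences of page swaps and uses little cache. As a result, the $n^{O(k)}$ dynamic program for $n$ requests and cache size $k$ is optimal under the Exponential Time Hypothesis. For sizes $\{1,2\}$ and arbitrary costs, the Strong Exponential Time Hypothesis determines the exponent up to an additive constant. In contrast, one extra unit of cache suffices to match the optimal cost for sizes $\{1,2\}$ in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Caching policies are usually judged against the best offline strategy, so it is important to know when that strategy can be computed. For identical pages it is given by Belady's rule~\cite{belady}. For pages of equal size and different costs it can be found by minimum-cost flow~\cite{ckpv}. Many caches, however, hold objects of different sizes, which leads to the \emph{general caching} problem. Irani~\cite{irani} studied two special cases: the \emph{fault model}, which counts misses, and the \emph{bit model}, which counts fetched bytes. Approximation results include algorithms that use additional cache~\cite{aak}, a $4$-approximation~\cite{barnoy}, and a quasi-polynomial time approximation scheme for quasi-polynomially bounded sizes~\cite{hmw}.

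The complexity of exact optimization took longer to understand. Albers, Arora and Khanna~\cite{aak} pointed out that the bit model was only known to be weakly NP-hard, and that the status of the fault model was unknown. Chrobak, Woeginger, Makino and Xu~\cite{cwmx} proved both models strongly NP-hard, using pages larger than half of the cache. Folwarczn\'y and Sgall~\cite{fs} brought the page sizes down to $\{1,2,3\}$. Their first open question is whether the problem is NP-hard for sizes $\{1,2\}$, and whether this case has a polynomial-time algorithm at least in the fault or bit model. To our knowledge, the question has remained open in all three settings. In this paper we answer it in all three.

\subsection{Our Contributions and Techniques}

Our main result is that any two distinct page sizes make the problem hard (Section~\ref{sec:hardness}). It holds under both standard policies: the \emph{forced} policy, where a requested page must be brought into the cache, and the \emph{optional} policy, where it may be served without being stored.

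\begin{restatable}{theorem}{mainthm}\label{thm:main}
Fix positive integers $a<b$ and $\alpha,\beta$. Under either policy, general caching is strongly NP-hard even if every page has either size $a$ and cost $\alpha$, or size $b$ and cost $\beta$. In particular, it is strongly NP-hard with page sizes $\{1,2\}$ in the fault model and in the bit model.
\end{restatable}

Thus, for any set of allowed pairs of a size and a positive cost, the problem is polynomial if all the sizes agree and strongly NP-hard otherwise.

The starting point is the hardness proof of Ibrahimpur, Purohit, Svitkina, Vee and Wang~\cite{reserves} for \emph{caching with reserves}, a multi-user problem with unit-size pages. They record a truth value in the sequence of page swaps made by a user. A user that needs two pages at once overflows from its reserved slot into a public part of the cache. A gadget of repeated requests controls how much public space is free at each moment, and so decides when an overflow is possible.

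General caching has no users and no reserves, but two page sizes are enough to imitate them. We give the cache room for $m$ large pages and one small page. The $m$ large slots act as reserves, and their contents are swapped in a fixed order. At selected moments we widen the cache to exactly $m+1$ large pages. An overflow is possible at these moments if and only if no small page is being held. A single small page therefore switches off a whole set of overflows, chosen by us, and does not affect the large pages at any other time.

The ordered rounds of large pages and the leftover space for a small page come from Folwarczn\'y and Sgall~\cite{fs}. In their reduction, the large pages interact with the small one through pages of size three. The overflow replaces those pages. We also make the small pages come in competing pairs, so that a yes-instance meets a simple upper bound on the savings. This removes the need for their amplification and gives one proof for all cost models.

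Our next results concern the cache size $k$ (Section~\ref{sec:cachesize}). Dynamic programming over cache contents solves an instance with $n$ requests in time $n^{k+O(1)}$. In our reduction each large slot can store an entire counter, and this shows that the exponent has the right order.

\begin{restatable}{theorem}{eththm}\label{thm:eth}
Under either policy, and with the pages restricted as in Theorem~\ref{thm:main}, general caching is W[1]-hard with parameter $k$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(k)\,n^{o(k)}$ for any function $f$.
\end{restatable}

When pages of the same size may have different costs, a separate reduction gives a sharper bound.

\begin{restatable}{theorem}{seththm}\label{thm:seth}
Assume the Strong Exponential Time Hypothesis, and fix $k\ge5$ and $\varepsilon>0$. General caching with cache size $k$, page sizes $\{1,2\}$ and integer costs of magnitude $O(n)$ cannot be solved in time $O(n^{k-1-\varepsilon})$ under the optional policy, or in time $O(n^{k-3-\varepsilon})$ under the forced policy.
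\end{restatable}

Finally, we observe that the hardness for sizes $\{1,2\}$ disappears with the smallest possible amount of extra space (Section~\ref{sec:extra}). The proof is a routine use of total unimodularity, in the spirit of the LP rounding with extra cache in~\cite{aak}.

\begin{restatable}{proposition}{extraprop}\label{prop:extra}
For page sizes $\{1,2\}$, arbitrary costs and either policy, one can compute in polynomial time a strategy for cache size $k+1$ that costs no more than the optimal strategy for cache size $k$.
\end{restatable}

\section{Preliminaries and Notation}
\label{sec:prelims}

An instance of general caching has a cache size $k$ and a sequence of requests $p_1,\dots,p_n$. Each page $p$ has a positive integer size $s(p)\le k$ and a positive cost $c(p)$. The cache starts empty, and the pages in it must always have total size at most $k$. A request for a page outside the cache costs $c(p)$. The page must then be loaded under the forced policy, and may be loaded under the optional policy.

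We use the standard description of strategies by intervals~\cite{cwmx,fs}. An \emph{interval} of a page is the time between two consecutive requests for it. A strategy chooses a set of intervals, keeps each page in the cache throughout its chosen intervals, and \emph{saves} the cost of the page once for each of them. Its cost is $\sum_t c(p_t)$ minus its savings. A set of intervals is feasible under the following conditions.
\begin{itemize}
\item \emph{Optional policy:} for each $t$, the chosen intervals that span the gap between requests $t$ and $t+1$ have total size at most $k$.
\item \emph{Forced policy:} for each $t$, the chosen intervals that strictly contain request $t$ have total size at most $k-s(p_t)$.
\end{itemize}
At most $k$ chosen intervals span any gap. Scanning the requests while remembering these intervals gives the $n^{k+O(1)}$ algorithm mentioned above.

Both versions are special cases of \emph{interval packing}, also known as unsplittable flow on a path. Here we have a sequence of \emph{slots}, and each slot $\tau$ has a capacity $\capa(\tau)$. Each \emph{item} has a size and a value, and \emph{covers} a set of consecutive slots. A \emph{packing} is a set of items such that, for every $\tau$, those covering $\tau$ have total size at most $\capa(\tau)$. The goal is to find a packing of maximum value. From now on, ``slot'' always refers to a time slot of such an instance.

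When $a,b,\alpha,\beta$ are fixed as in Theorem~\ref{thm:main}, an item is \emph{small} if it has size $a$ and value $\alpha$, and \emph{large} if it has size $b$ and value $\beta$. Constants in $O(\cdot)$ may depend on these four numbers. We write $[q]=\{1,\dots,q\}$.

\section{From Interval Packing to Caching}
\label{sec:packing}

The two lemmas in this section let us build our hard instances in the packing model, with capacities that change over time. The first is standard, and its treatment of the forced policy follows~\cite{fs}.

\begin{lemma}\label{lem:tocaching}
Consider a packing instance with $\nu$ items, largest item size $b$, and the same capacity $W\ge b$ in every slot. One can construct in polynomial time a caching instance with $O(\nu)$ requests whose maximum savings equal the maximum value of a packing. Its cache size is $W$ under the optional policy and $W+b$ under the forced policy. The size and cost of each page are the size and value of some item.
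\end{lemma}

\begin{proof}
Create one page for each item. Go through the slots in order. For slot $\tau$, request the pages of the items that start at $\tau$, and then the pages of the items that end at $\tau$. Every page is requested twice, so it has exactly one interval. The items covering $\tau$ all span a common gap. Conversely, a gap that follows a request made for slot $\tau$ is spanned only by items covering $\tau$. Hence the feasible sets under the optional policy with cache size $W$ are exactly the packings.

For the forced policy, follow every request by a request for a new page of size $b$, and use cache size $W+b$. Each new page is requested once and has no interval. The condition at a new request is the optional condition for the gap in which it was inserted. The condition at an original request follows from the condition at the new request after it, because all sizes are at most $b$. So the feasible sets are again the packings.
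\end{proof}

The second lemma is the gadget of~\cite{reserves} that occupies part of the cache by repeated requests, stated for packings.

\begin{lemma}\label{lem:occupy}
Consider a packing instance with only small and large items, in which every capacity is $W-a$ or $W-b$. One can construct in polynomial time a number $F$ and an instance with only small and large items, and capacity $W$ in every slot, whose optimum is larger by exactly $F$.
\end{lemma}

\begin{proof}
Let $V$ be the total value of all items, and let $M=1+\lfloor V/\min(\alpha,\beta)\rfloor$. Replace each slot $\tau$ by $M$ consecutive copies of capacity $W$, covered by the same items as $\tau$. For each copy, add a \emph{filler} item that covers only that copy. The filler is small if $\capa(\tau)=W-a$ and large if $\capa(\tau)=W-b$. Let $F$ be the total value of the fillers.

Any packing of the old instance, together with all the fillers, is a packing of the new one. Now take a packing of the new instance. If its original items exceed $\capa(\tau)$ at some $\tau$, then none of the $M$ fillers of $\tau$ is present. Its value is then at most $F-M\min(\alpha,\beta)+V<F$. Otherwise its original items form a packing of the old instance, and its value is at most $F$ plus the old optimum.
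\end{proof}

\section{NP-hardness with Two Page Sizes}
\label{sec:hardness}

In this section we prove Theorem~\ref{thm:main}, which we recall first.

\mainthm*

We reduce from the following problem, which will also give Theorem~\ref{thm:eth}. An instance of \VC{} consists of $q\ge1$ pairs of vectors $u_j^0,u_j^1\in\mathbb Z_{\ge0}^m$ and a target $T\in\mathbb Z_{\ge0}^m$, all written in unary. The question is whether some $\sigma\in\{0,1\}^q$ satisfies
\begin{equation}\label{eq:choice}
\sum_{j=1}^q u_j^{\sigma_j}(i)\ \ge\ T(i)\qquad\text{for all } i\in[m].
\end{equation}

\begin{lemma}\label{lem:reduction}
Given an instance of \VC{}, one can construct in polynomial time a number $V^*$ and a packing instance with only small and large items, in which every capacity is $bm+a$ or $b(m+1)$. There is a packing of value at least $V^*$ if and only if \eqref{eq:choice} has a solution.
\end{lemma}

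Theorem~\ref{thm:main} follows quickly from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a CNF formula with $q$ variables and $m$ clauses. Let $u_j^\sigma(i)$ be $1$ if setting variable $j$ to $\sigma$ satisfies clause $i$, and $0$ otherwise. Let $T(i)=1$ for all $i$. Then \eqref{eq:choice} says that $\sigma$ satisfies the formula.

Apply Lemma~\ref{lem:reduction}, and set $W=b(m+1)+a$. The two capacities are $W-b$ and $W-a$, so we can apply Lemma~\ref{lem:occupy} and then Lemma~\ref{lem:tocaching}. The resulting caching instance allows savings of at least $V^*+F$ if and only if the formula is satisfiable. Its sizes and costs are constants, and its cache size is at most $b(m+2)+a$.
\end{proof}

The rest of the section proves Lemma~\ref{lem:reduction}. We call a slot \emph{narrow} if its capacity is $bm+a$, and \emph{wide} if its capacity is $b(m+1)$. Because $0<a<b$, we have the following three facts.
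\begin{enumerate}
\item[(F1)] Every slot can hold $m$ large items and one small item.
\item[(F2)] A slot can hold more than $m$ large items only if it is wide and holds no small item. In that case it can hold $m+1$ of them.
\item[(F3)] A narrow slot that holds two small items can hold at most $m-1$ large items.
\end{enumerate}

The large items will represent $m$ counters. Counter $i$ starts at $T(i)$ and has to reach zero. It can drop by at most one in each step, and only by an overflow in a wide slot. The small items decide which wide slots can be used.

\medskip\noindent\textbf{Swap Gadget.}
A \emph{position} is a pair $(i,r)$ with $i\in[m]$ and $0\le r\le T(i)$. It stands for counter $i$ having value $r$. We order the positions lexicographically and identify them with the integers $1,\dots,P$. In particular, $(i,r-1)$ immediately precedes $(i,r)$.

The sequence of slots is
\[
C_0,\ S_1,\ C_1,\ S_2,\ \dots,\ S_L,\ C_L,
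\]
where $L$ is determined below. Each \emph{checkpoint} $C_\ell$ is a single slot. Each \emph{step} $S_\ell$ consists of the $2P$ slots
\[
A_{\ell,1},\ B_{\ell,1},\ A_{\ell,2},\ B_{\ell,2},\ \dots,\ A_{\ell,P},\ B_{\ell,P}.
\]
Every step has a \emph{label} in $\{0,1,\dots,m\}$. If $S_\ell$ has label $i\ge1$, then the slots $B_{\ell,(i,r)}$ for $0\le r\le T(i)$ are wide. All other slots, including the checkpoints, are narrow.

The large items are arranged in \emph{layers} $0,\dots,L$. For $0<\ell<L$, layer $\ell$ has one item for every position. Layer $0$ has items only for the $m$ positions $(i,T(i))$, and layer $L$ only for the $m$ positions $(i,0)$. The item of layer $\ell$ with position $x$
\begin{itemize}
\item starts at $B_{\ell,x}$, or at $C_0$ if $\ell=0$, and
\item ends at the slot just before $A_{\ell+1,x}$, or at $C_L$ if $\ell=L$.
\end{itemize}
It covers $C_\ell$ and no other checkpoint.

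The large items that meet step $S_\ell$ are the \emph{old} ones, from layer $\ell-1$, and the \emph{new} ones, from layer $\ell$. By construction,
\begin{equation}\label{eq:cover}
\begin{aligned}
&\text{the old item at position $x$ covers $A_{\ell,z}$ and $B_{\ell,z}$ exactly when $z<x$;}\\
&\text{the new item at position $y$ covers $A_{\ell,z}$ exactly when $z>y$,}\\
&\qquad\text{and covers $B_{\ell,z}$ exactly when $z\ge y$.}
\end{aligned}
\end{equation}
Figure~\ref{fig:swap} shows the resulting overlaps.

\begin{figure}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
 & $A_{\ell,x-2}$ & $B_{\ell,x-2}$ & $A_{\ell,x-1}$ & $B_{\ell,x-1}$ & $A_{\ell,x}$ & $B_{\ell,x}$\\
\midrule
old item at $x$   & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & & \\
new item at $x$   & & & & & & $\bullet$\\
new item at $x-1$ & & & & $\bullet$ & $\bullet$ & $\bullet$\\
new item at $x-2$ & & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\
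\bottomrule
\end{tabular}
\caption{Swapping an old item for a new one. Staying at the same position causes no overlap. Moving back by one causes an overlap in a single $B$-slot, which may be wide. Moving back further causes an overlap in an $A$-slot, which is always narrow.}
\label{fig:swap}
\end{figure}

\medskip\noindent\textbf{Choice Gadget.}
Let $\rho=1+\lfloor\alpha/\beta\rfloor$, so that $\rho\beta>\alpha$. For each $j\in[q]$ we form a \emph{phase} out of three consecutive groups of steps:
\begin{enumerate}
\item \emph{side $(j,0)$}, which has $u_j^0(i)$ steps with label $i$ for each $i\in[m]$, in any order;
\item the \emph{middle}, which has $\rho+1$ steps with label $0$;
\item \emph{side $(j,1)$}, which has $u_j^1(i)$ steps with label $i$ for each $i\in[m]$, in any order.
\end{enumerate}
The phase has two small items. Item $g_j^0$ runs from the first slot of the first step of the phase to the last slot of the last middle step. Item $g_j^1$ runs from the first slot of the first middle step to the last slot of the last step of the phase.

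Thus $g_j^\sigma$ covers all of side $(j,\sigma)$ and none of side $(j,1-\sigma)$. Both items cover the $\rho$ checkpoints between the middle steps. Small items of different phases are disjoint.

\medskip\noindent\textbf{The Full Instance.}
The steps $S_1,\dots,S_L$ are those of phases $1,\dots,q$, in this order. Since the input is in unary, both $L$ and $P$ are linear in its length, and the construction takes polynomial time. We set
\[
V^*=(L+1)\,m\beta+q\alpha .
\]

\medskip\noindent\textbf{Correctness.}
We first show that a packing of value $V^*$ has no freedom in how many items it takes from each part of the instance.

\begin{claim}\label{cl:tight}
Every packing has value at most $V^*$. Equality holds if and only if it contains exactly $m$ items of every layer and exactly one small item of every phase.
\end{claim}

\begin{proof}
Suppose the packing has $n_\ell$ items of layer $\ell$ and $e_j\in\{0,1,2\}$ small items of phase $j$. The difference between $V^*$ and its value is
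\[
\beta\sum_{\ell=0}^L (m-n_\ell)+\alpha\sum_{j=1}^q(1-e_j).
\]
All items of layer $\ell$ cover the narrow slot $C_\ell$, so $n_\ell\le m$ by (F2). The only negative terms therefore come from phases with $e_j=2$, and each equals $-\alpha$.

For such a phase, (F3) gives $n_\ell\le m-1$ at each of the $\rho$ checkpoints between its middle steps. These layers contribute at least $\rho\beta>\alpha$, and different phases use different layers. Hence the difference is nonnegative, and it is positive if some $e_j=2$. If no $e_j$ equals $2$, then all terms are nonnegative, and the difference is zero exactly when all of them vanish.
\end{proof}

\begin{claim}\label{cl:complete}
If $\sigma$ satisfies \eqref{eq:choice}, then there is a packing of value $V^*$.
\end{claim}

\begin{proof}
In phase $j$, choose the small item $g_j^{1-\sigma_j}$. No slot is covered by two chosen small items, and no slot of side $(j,\sigma_j)$ is covered by any.

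For each $i$, start a counter at $r_0(i)=T(i)$. Set $r_\ell(i)=r_{\ell-1}(i)-1$ if $r_{\ell-1}(i)>0$ and $S_\ell$ is a step with label $i$ in one of the sides $(j,\sigma_j)$. Otherwise set $r_\ell(i)=r_{\ell-1}(i)$. By \eqref{eq:choice}, $r_L(i)=0$. From layer $\ell$, choose the $m$ items at positions $(i,r_\ell(i))$. These items exist in the first and last layers as well.

Each checkpoint holds $m$ large items, which is allowed by (F1). Now consider a step $S_\ell$. If counter $i$ does not change, its old and new items are disjoint by \eqref{eq:cover}. At most one counter changes, namely the one given by the label. Its two items share only the slot $B_{\ell,(i,r_\ell(i))}$. That slot is wide and holds no small item, so it has room for $m+1$ large items by (F2). Every other slot of the step holds at most $m$ large items and one small item. So the chosen items form a packing, and its value is $V^*$.
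\end{proof}

For the converse, we cannot assume that the packing keeps one item per counter. Instead, we follow the $i$th earliest item of each layer.

\begin{claim}\label{cl:sound}
If there is a packing of value $V^*$, then \eqref{eq:choice} has a solution.
\end{claim}

\begin{proof}
By Claim~\ref{cl:tight}, the packing has exactly one small item of each phase. Define $\sigma_j$ so that $g_j^{\sigma_j}$ is the one it omits. The packing also has exactly $m$ items of each layer $\ell$. Let their positions be $x_\ell(1)<\dots<x_\ell(m)$. Layers $0$ and $L$ contain only $m$ items each, so
\[
x_0(i)=(i,T(i))\qquad\text{and}\qquad x_L(i)=(i,0).
\]

Fix $i$. Suppose that in step $S_\ell$ the position decreases, so that $y=x_\ell(i)$ is less than $x=x_{\ell-1}(i)$. The packing has $i$ new items at positions at most $y$, and $m-i+1$ old items at positions at least $x$. By \eqref{eq:cover}, all these $m+1$ items cover $B_{\ell,y}$. If $y\le x-2$, they also all cover the narrow slot $A_{\ell,y+1}$, contradicting (F2). Hence $y=x-1$. By (F2) again, $B_{\ell,y}$ is wide and holds no small item.

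The sequence $x_0(i),\dots,x_L(i)$ therefore goes from $(i,T(i))$ to $(i,0)$ and never drops by more than one. So for each $r\in\{1,\dots,T(i)\}$ there is a step $S_\ell$ in which it moves from $(i,r)$ to $(i,r-1)$. These are $T(i)$ different steps. In each of them the slot $B_{\ell,(i,r-1)}$ is wide, so the step has label $i$ and lies in a side of some phase $j$. The slot holds no small item, whereas the chosen item $g_j^{1-\sigma_j}$ covers all of side $(j,1-\sigma_j)$. So the step lies in side $(j,\sigma_j)$.

The sides $(j,\sigma_j)$ contain $\sum_j u_j^{\sigma_j}(i)$ steps with label $i$ in total. This sum is therefore at least $T(i)$.
\end{proof}

Claims~\ref{cl:tight}, \ref{cl:complete} and \ref{cl:sound} prove Lemma~\ref{lem:reduction}, and with it Theorem~\ref{thm:main}.

\section{Dependence on the Cache Size}
\label{sec:cachesize}

\subsection{Two Page Types}

We begin with Theorem~\ref{thm:eth}.

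\eththm*

We use two known results. First, \textsc{Multicolored Clique} is W[1]-hard when parameterized by the number of colors~\cite{cygan}. It asks for a clique with one vertex of each color in a vertex-colored graph. Second, the Exponential Time Hypothesis implies that there is a constant $c>0$ such that 3-SAT with $M$ clauses cannot be solved in time $O(2^{cM})$~\cite{ipz}. The encodings below are the usual ones for multidimensional subset sum (see, e.g.,~\cite{gor}).

\begin{proof}
Lemmas~\ref{lem:reduction}, \ref{lem:occupy} and \ref{lem:tocaching} turn an instance of \VC{} of length $N$ and dimension $m$ into a caching instance with $n=N^{O(1)}$ and $k=\Theta(m)$. So it suffices to prove both statements for \VC{} with parameter $m$.

We may work with the \emph{exact} version, which requires equality in \eqref{eq:choice}. Indeed, let $Z$ bound all entries of an exact instance, including those of $T$. Append the coordinates $Z-u(i)$ to every vector $u$, and the coordinates $qZ-T(i)$ to the target. The new inequalities are the reverses of the old ones. The dimension doubles, and the length stays polynomial.

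\medskip\noindent\emph{W[1]-hardness.}
Take a graph with vertices $1,\dots,\nu$ and $\kappa$ colors, with no edge inside a color class. We use a coordinate with target $1$ for each color and for each unordered pair of colors. We also use a coordinate with target $\nu$ for each ordered pair of distinct colors. Every vertex and every edge gives a choice between the zero vector and the following vector, whose unlisted entries are zero.
\begin{itemize}
\item A vertex $v$ of color $i$ has $1$ in coordinate $i$, and $v$ in coordinate $(i,i')$ for every $i'\ne i$.
\item An edge $vv'$ whose ends have colors $i$ and $i'$ has $1$ in coordinate $\{i,i'\}$, has $\nu-v$ in coordinate $(i,i')$, and has $\nu-v'$ in coordinate $(i',i)$.
\end{itemize}
The coordinates with target $1$ say that we select one vertex for each color and one edge for each pair of colors. The other coordinates say that the ends of the selected edges are the selected vertices. So the exact instance is solvable if and only if there is a multicolored clique. Its dimension is $O(\kappa^2)$.

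\medskip\noindent\emph{The running time bound.}
Take a 3-CNF formula with $M$ clauses and at most $3M$ variables. Give each clause two new binary slack variables, and require that its number of true literals plus its two slacks be exactly $3$. These $M$ equations are solvable if and only if the formula is satisfiable. They involve $q\le5M$ binary variables, and each left-hand side always lies between $0$ and $5$.

For an integer $d$, split the equations into $d$ groups of at most $\lceil M/d\rceil$. Combine each group into a single equation by treating its members as digits in base $6$. No carries can occur. Let $u_j^\sigma$ list the contributions to the $d$ combined equations of setting variable $j$ to $\sigma$. This gives an exact instance of dimension $d$, and hence an instance of \VC{} with
\[
m=2d\qquad\text{and}\qquad N=O\bigl(dM\,6^{\lceil M/d\rceil}\bigr).
\]

Suppose \VC{} can be solved in time $f(m)N^{o(m)}$. For any $\gamma>0$, we can then fix $d$ so large that these instances are built and solved in time $O(N^{\gamma d})=6^{\gamma M}M^{O(1)}$. For small enough $\gamma$ this is $O(2^{cM})$, a contradiction.
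\end{proof}

\subsection{Arbitrary Costs}

We now turn to Theorem~\ref{thm:seth}.

\seththm*

In the $h$-\textsc{Orthogonal Vectors} problem we are given sets $U_1,\dots,U_h$, each consisting of $N$ vectors in $\{0,1\}^D$. We must pick one vector from each set so that every coordinate is zero in at least one picked vector. The Strong Exponential Time Hypothesis implies that, for all fixed $h\ge2$ and $\varepsilon>0$, this problem cannot be solved in time $N^{h-\varepsilon}D^{O(1)}$~\cite{williams}.

The plan is to use one unit of cache to remember each picked vector, and one more unit to check the coordinates in turn. To pass a coordinate, the checking unit must join one of the other units in a page of size two.

\begin{proof}
\textbf{The Network.} We treat vectors from different sets as distinct and build an acyclic directed graph. Arcs have size $1$ unless stated otherwise.
\begin{itemize}
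\item There are nodes $s,t,z_0,\dots,z_D$, with arcs $s\to z_0$ and $z_D\to t$.
\item For each $i\in[h]$ there are nodes $e_i,e_i'$, with arcs $s\to e_i$ and $e_i'\to t$.
\item For each $v\in U_i$ there is a path $e_i\to v_1\to v_2\to\dots\to v_{D+1}\to e_i'$.
\item For each vector $v$ and coordinate $\ell$ with $v(\ell)=0$, there is a node $v_\ell^*$. It comes with an arc $v_\ell\to v_\ell^*$ of size $2$, and with the arcs $z_{\ell-1}\to v_\ell$, $v_\ell^*\to v_{\ell+1}$ and $v_\ell^*\to z_\ell$.
\end{itemize}
For fixed $h$, the graph has $O(ND)$ nodes and arcs. A \emph{full flow} is a set of arcs that forms an $s$-$t$ flow of value $h+1$ when each arc carries exactly its size.

\medskip\noindent\textbf{The Packing Instance.}
Number the nodes $0,\dots,\Gamma$ in topological order, with $s$ first and $t$ last. Create slots $1,\dots,\Gamma$, each of capacity $h+1$. An arc from node $x$ to node $y$ becomes an item of the same size that covers slots $x+1,\dots,y$. Its value is its size times $y-x$.

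The value of a packing is then the sum of the loads of all slots. It equals $(h+1)\Gamma$ if and only if every slot is exactly full. The load of slot $1$ is the outflow of $s$. The load of slot $x+1$ minus the load of slot $x$ is the outflow of node $x$ minus its inflow. Hence the packings of value $(h+1)\Gamma$ are exactly the full flows.

\medskip\noindent\textbf{Correctness.}
Suppose that we can pick suitable vectors. Send one unit along the path of each picked vector, and one unit to $z_0$. For each $\ell$, take a picked $v$ with $v(\ell)=0$, and send the unit at $z_{\ell-1}$ to $v_\ell$. The two units now at $v_\ell$ take the arc of size $2$ together, in place of the arc $v_\ell\to v_{\ell+1}$. They then continue to $v_{\ell+1}$ and $z_\ell$. This gives a full flow.

Conversely, a full flow uses all $h+1$ arcs leaving $s$ and all $h+1$ arcs entering $t$. In particular $z_D$ receives a unit. Each $e_i$ sends its unit to $v_1$ for exactly one $v\in U_i$, and we call this vector picked. We show by induction on $\ell$ that $z_{\ell-1}$ receives exactly one unit, and that, apart from flow coming from $z_{\ell-1}$, node $v_\ell$ receives one unit if $v$ is picked and none otherwise. This holds for $\ell=1$.

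Assume it holds for some $\ell\le D$. The unit at $z_{\ell-1}$ moves to a node $v_\ell$ with $v(\ell)=0$. Suppose $v$ is not picked. Then no node $w_\ell$ receives more than one unit, so no arc $w_\ell\to w_\ell^*$ is used, and $z_\ell$ receives nothing. The same is then true at all later levels, so $z_D$ receives nothing, which is a contradiction.

Hence $v$ is picked, and $v_\ell$ receives two units. Its outgoing arcs have sizes $1$ and $2$, so it uses only the arc to $v_\ell^*$. That node must use both of its outgoing arcs. Every other picked vector $w$ uses the arc $w_\ell\to w_{\ell+1}$. This completes the induction, and it also shows that every coordinate is zero in some picked vector.

\medskip
Finally, Lemma~\ref{lem:tocaching} gives a caching instance with $n=O(ND)$ requests and costs at most $2\Gamma=O(n)$. Its cache size is $k=h+1$ under the optional policy and $k=h+3$ under the forced policy. In either case, an algorithm with running time $O(n^{h-\varepsilon})$ would contradict the hypothesis.
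\end{proof}

\section{Caching with One Extra Unit}
\label{sec:extra}

It remains to prove Proposition~\ref{prop:extra}.

\extraprop*

We use the fact that a $0/1$ matrix whose ones are consecutive in each column is totally unimodular. Hence a bounded linear program with such a matrix, integer right-hand sides and integer variable bounds has an integral optimal solution, which can be found in polynomial time~\cite{schrijver}.

\begin{proof}
Write the instance with cache size $k$ as a packing instance, as in Section~\ref{sec:prelims}. Increasing the cache size by one increases every capacity by one. Let item $I$ have size $s_I$ and value $c_I$, and consider the relaxation
\[
\max\ \sum_I \frac{c_I}{s_I}\,y_I
\qquad\text{subject to}\qquad
\sum_{I\text{ covers }\tau} y_I\le\capa(\tau)\ \ \forall\tau,
\qquad 0\le y_I\le s_I\ \ \forall I.
\]
Compute an integral optimal solution $y$. Its value is at least the maximum savings with cache size $k$. Choose the items of size $1$ that have $y_I=1$.

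Let $Y(\tau)$ be the sum of $y_I$ over the items of size $2$ that cover $\tau$. It is an integer. For these items, consider a second program:
\[
\max\ \sum_{I:\,s_I=2} c_I\,x_I
\qquad\text{subject to}\qquad
\sum_{\substack{I:\,s_I=2\\ I\text{ covers }\tau}} x_I\le\Bigl\lceil \frac{Y(\tau)}{2}\Bigr\rceil\ \ \forall\tau,
\qquad 0\le x_I\le1\ \ \forall I.
\]
The point $x=y/2$ is feasible. So an integral optimal solution has value at least the contribution of these items to the first program. Choose the items that it selects. They put load at most $2\lceil Y(\tau)/2\rceil\le Y(\tau)+1$ on slot $\tau$.

Altogether, the chosen items put load at most $\capa(\tau)+1$ on every slot $\tau$, and their value is at least the value of $y$.
\end{proof}

\end{document}
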